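\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\br}{\bar r}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal averaging and hypoelliptic estimates for rough transport fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the regularity gained in a kinetic transport equation whose velocity field $a(t,x,v)$ is rough in $(t,x)$. For transversal fields, such as $v+u(t,x)$, we prove averaging and hypoelliptic estimates that need no regularity in time and improve those of Zhu, and we show that their exponents are optimal. If transversality is weakened to the usual nondegeneracy condition, the gain can be strictly smaller, and we compute it for H\"older fields.
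\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Write $D_z=(-\Delta_z)^{1/2}$ and $\jb{D_z}=(1-\Delta_z)^{1/2}$. This paper concerns the regularity in $(t,x)$ of solutions to
\begin{equation}\label{KE}
\partial_tf+\nabla_x\cdot(af)=S:=\jb{D_{t,x}}^\alpha\jb{D_v}^\beta g\quad\text{in }\R\times\R^d\times\R^d,
\end{equation}
where $\alpha\in[0,1]$, $\beta\ge0$, and the real vector field $a=a(t,x,v)$ is rough in $(t,x)$. We always assume that $f$ vanishes for $v\notin B_R$, where $R\ge1$. The model case is $a=v+u(t,x)$, which was studied by Zhu \cite{Z}.

We measure $f$ in $H^s_{t,x}H^{-r}_v$. For $r=0$ this is a hypoelliptic estimate. For $r>1/2$ it is an averaging lemma, since it controls $\rho_\phi=\int f\phi\dif v$ in $H^s_{t,x}$ for every $\phi\in C_c^\infty$. Throughout the paper,
\[
k,r\ge0,\qquad r\ne1/2,\qquad \br:=\min\{r,1/2\},\qquad k+\br>0.
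\]

\subsection{Main results}
In the model case with $L^2$ data the answer is complete, endpoints included.

\begin{theorem}\label{model}
Let $\sigma\in(0,1)$ and $s\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every bounded $u\in L^\infty_tC^\sigma_x$, every solution $f\in L^2_{t,x}H^k_v$ to \eqref{KE} with $a=v+u$ and $g\in L^2$ belongs to $H^s_{t,x}H^{-r}_v$.
\item[(ii)] $\displaystyle s\le(k+\br)\min\Big\{\sigma,\frac{1-\alpha}{1+\beta+k}\Big\}$ and $s<\sigma$.
\end{enumerate}
\end{theorem}

The general statement allows other fields and other Lebesgue exponents. Let $y$ stand for either $x$ or $(t,x)$, and let $n$ be its dimension. The choice $y=x$ will require only measurability in time. Let $\sigma\in(0,1]$ and $p_1,p_2\in[2,\infty]$ with $1/p_1+1/p_2=1/2$. For bounded $u=u(t,x)$, with $\delta_h$ the increment in $y$, set
\[
[u]:=\big\||h|^{-\sigma}\|\delta_hu\|_{L^{p_1}_{t,x}}\big\|_{L^{p_1}(\R^n,\,|h|^{-n}\mathrm{d}h)},\qquad [u]':=\|D_y^\sigma u\|_{L^{p_1}_{t,x}}.
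\]
Thus $[u]$ is the $C^\sigma$ seminorm in $y$ if $p_1=\infty$, and the $\dot H^\sigma$ seminorm if $p_1=2$ and $\sigma<1$. For $\sigma<1$ we have $[u]\lesssim[u]'$, because $p_1\ge2$.

Fix an integer $K$, large in terms of $d$ and the exponents. We assume that $\partial_v^ja$ is bounded on $\R^{1+d}\times B_{3R}$ for $|j|\le K$. We let $[a]$ be the supremum of $[\partial_v^ja(\cdot,v)]$ over these $j$ and $v$, and define $[a]'$ likewise. We call $a$ \emph{transversal} if there is $c_0>0$ such that for every unit vector $\omega$ there is a unit vector $e$ with
\begin{equation}\label{trans}
\omega\cdot(e\cdot\nabla_v)a\ge c_0\quad\text{a.e. in }\R^{1+d}\times B_{2R}.
\end{equation}
This holds if $a$ is strongly monotone in $v$. It also holds locally wherever $\nabla_va$ is continuous and invertible. Below, $p_\star$ and $q_\star$ are the exponents conjugate to $p$ and $q$.

\begin{theorem}\label{main}
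Let $a$ be transversal with $[a]<\infty$, let $k_1\ge0$, and let $f\in L^2_{t,x}H^k_v\cap L^{p_2}_{t,x}H^{k_1}_v$ solve \eqref{KE}. Assume that $\mathcal G<\infty$ in one of the following two settings:
\begin{enumerate}
\item[(S1)] $p,q\in(1,\infty)$, $0\le l\le1-2\br+\beta$, and $\mathcal G:=\|\jb{D_v}^lf\|_{L^{p_\star}_{t,x}L^{q_\star}_v}\|g\|_{L^p_{t,x}L^q_v}$;
\item[(S2)] $l=k$ and $\mathcal G:=\|g\|_{L^2}^2$.
\end{enumerate}
Set
\[
s_1:=\frac{(1-\alpha)(k+\br)}{1+\beta+2k-l},\qquad s_2:=\frac{\sigma(k+\br)}{\max\{k+\br,\,1+k-k_1\}}.
\]
If $0\le s\le\min\{s_1,s_2\}$ and $s<\sigma$, then
\begin{equation}\label{est}
\|f\|^2_{H^s_{t,x}H^{-r}_v}\le C\Big(\mathcal G+\|f\|^2_{L^2_{t,x}H^k_v}+[a]^2\|f\|^2_{L^{p_2}_{t,x}H^{k_1}_v}\Big).
\end{equation}
The estimate also holds for $s=\sigma\le s_1$, with $[a]'$ in place of $[a]$, provided that $k_1+\br\ge1$, strictly so if $r>1/2$. The constant $C$ depends on $d,R,c_0$, the exponents and the $L^\infty$ bounds on $\partial_v^ja$, but not on $[a]$.

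Conversely, if $\sigma<1$ or $p_1=\infty$, then \eqref{est} fails for every $s>\min\{s_1,s_2\}$, already among the fields $v+u(t,x)$ with $|u|\le1$.
\end{theorem}

For instance, the classical gain of half a derivative for averages ($\alpha=\beta=k=0$) holds for transversal fields that are Lipschitz in $x$ and measurable in $t$.

It is natural to ask whether \eqref{trans} can be replaced by the nondegeneracy condition
\begin{equation}\label{nondeg}
\big|\{v\in B_R:|\iota+a(t,x,v)\cdot\omega|\le\varepsilon\}\big|\le C\varepsilon^\nu\quad\text{for all }t,x,\ \iota\in\R,\ |\omega|=1,\ \varepsilon>0.
\end{equation}
It cannot, even for $\nu=1$. The exponent $\sigma$ must then be replaced by $\sigma/(1+\sigma)$.

\begin{theorem}\label{nd}
Let $\sigma,\nu\in(0,1]$. Suppose that $a$ satisfies \eqref{nondeg}, that it is $C^\sigma$ in $(t,x)$ uniformly in $v\in B_R$, and that $\partial_v^ja$ is bounded for $|j|\le\lceil\beta\rceil$. If $f,g\in L^2$ satisfy \eqref{KE} and $\phi\in C_c^\infty(B_R)$, then
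\[
\|\rho_\phi\|_{H^s_{t,x}}\le C\big(\|f\|_{L^2}+\|g\|_{L^2}\big),\qquad s=\frac\nu2\min\Big\{\frac{1-\alpha}{1+\beta},\frac{\sigma}{1+\sigma}\Big\}.
\]
Conversely, there is a field $a(t,v)$ satisfying \eqref{nondeg}, of class $C^\sigma$ in $t$ and Lipschitz in $v$, and a solution $f\in L^\infty_{t,x}L^2_v$ with $g=0$, such that $\int f\dif v\notin H^s_{\rm loc}$ for every $s>\frac{\nu\sigma}{2(1+\sigma)}$.
\end{theorem}

\subsection{Earlier results}
\subsubsection{Free transport}
Averaging lemmas go back to \cite{Ago,GLPS,DLM}, and their optimality was studied in \cite{Lions}. Bouchut \cite{B} obtained the transfer of regularity from $v$ to $(t,x)$; see \cite{AN} for a recent $L^p$ theory. Commutator and energy methods, which pair $f$ and $g$ in dual spaces, were developed in \cite{JLT,AL}. For $a=v$, the exponent $s_1$ comes from these works and \cite{Z}.

\subsubsection{The field $v+u$}
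Jabin, Lin and Tadmor \cite{JLTs} treated inhomogeneous fluxes perturbatively. The closest result to ours is \cite[Theorem 1.3]{Z}. In our notation it takes $y=(t,x)$, $p_1\in\{2,\infty\}$, $[u]'<\infty$, $r<1/2$ and (S1). With $k_1=1-2r+r_0$, its hypotheses imply
\[
s\le\min\{s_1,\sigma\},\qquad k_1\ge1-2r,\qquad (1-k_1)s\le\sigma r.
\]
If $k_1+r\ge1$, then $s_2=\sigma$. If $k_1+r<1$, then
\[
s_2-\frac{\sigma r}{1-k_1}=\frac{\sigma k(1-k_1-r)}{(1-k_1)(1+k-k_1)},
\]
which is positive when $k>0$. So Theorem \ref{main} contains that result for all $\sigma<1$, although we do not track the dependence of $C$ on $R$ and $\|u\|_{L^\infty}$. (The homogeneous derivatives used in \cite{Z} reduce to ours by the multiplier theorem of \S\ref{notation} and Poincar\'e's inequality in $v$.) Beyond that, Theorem \ref{main} raises the exponent to its optimal value and removes the condition $k_1\ge1-2r$. It also drops the time regularity of $u$ and allows general fields.

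\subsubsection{General fields}
For smooth coefficients, G\'erard and Golse \cite{GG} obtained half a derivative under a transversality assumption. G\'erard \cite{Ge} obtained a quantitative gain under \eqref{nondeg}, and we claim no novelty in Theorem \ref{nd} for smooth fields. Alphonse, Guelmame and Vovelle \cite{AGV} obtained any gain below $\nu/(4d(\nu+2d))$ for stationary equations with $C^2$ fields. Erceg, Karlsen and Mitrovi\'c \cite{EKM} proved a positive gain under \eqref{nondeg} for fields with fractional Sobolev regularity, and left its optimal value open. Their setting includes $L^p$ solutions and measure sources, which Theorem \ref{nd} does not cover.

\subsection{Methods and limitations}
From \cite{JLT,Z} we take the positive commutator in $v$, the cutoff of velocity frequencies at a power of the space frequency, and the treatment of (S1) by a multiplier theorem. We add three ingredients.
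\begin{itemize}
\item We use a monotone multiplier in a single velocity direction, as in proofs of local smoothing. Its commutator remains positive for general fields.
\item We absorb the errors due to the flux one dyadic block at a time. This gives $s_2$.
\item We use a cancellation at high time frequencies to dispense with time regularity.
\end{itemize}
Theorem \ref{nd} is proved by freezing coefficients, in the spirit of \cite{Ge,EKM}.

We leave two questions open. For divergence-free $u$ we prove that $s\le\sigma k$ is still necessary when $r=0$, but we do not determine the best exponent for averages. We also do not determine the best exponent in Theorem \ref{nd} for fields smoother than Lipschitz.

\subsection{Organization of the paper}
Section \ref{apps} gives two applications. Section \ref{CE} proves \eqref{est}, and Section \ref{ND} proves the estimate in Theorem \ref{nd}. All counterexamples are in Section \ref{opt}.

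\subsection{Notations}\label{notation}
The variables dual to $t,x,y,v$ are $\tau,\xi,\zeta,\eta$. We identify a function of them with the corresponding Fourier multiplier. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\R^{1+2d})$, and $\|\cdot\|_\mu$ for the norm of $L^2_{t,x}H^\mu_v$. The letter $N$ ranges over $1,2,4,\dots$. In any dimension, $\chi\in C_c^\infty(B_2)$ is radial, valued in $[0,1]$, and equal to $1$ on $B_1$. The symbol $\lesssim$ hides a constant with the same dependence as in the statement being proved.

We use Lizorkin's theorem \cite{Liz}. Let $m$ be smooth off the coordinate hyperplanes of $\R^{1+2d}$, with $|z^j\partial^jm(z)|\le B$ for all $j\in\{0,1\}^{1+2d}$. Then $m$ acts on $L^p_{t,x}L^q_v$, $1<p,q<\infty$, with norm $\lesssim B$.

\section{Applications}\label{apps}
\subsection{Fokker--Planck--Kolmogorov equations}
\begin{corollary}
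Let $\varsigma\in(0,1]$, $\sigma\in(0,1)$, and let $u\in L^\infty_tC^\sigma_x$ be bounded. Suppose that $f\in L^2_{t,x}H^\varsigma_v$ and
\[
\partial_tf+\nabla_x\cdot((v+u)f)+(-\Delta_v)^\varsigma f\in L^2_{t,x}H^{-\varsigma}_v.
\]
Then $f\in H^s_{t,x}L^2_v$ whenever $s\le\varsigma\min\{\sigma,1/(1+2\varsigma)\}$ and $s<\sigma$.
\end{corollary}
This is Theorem \ref{model} with $\alpha=r=0$ and $\beta=k=\varsigma$. For $\varsigma<1/2$, \cite[Theorem 2.2]{Z} needs $s<\sigma\varsigma/((1-\varsigma)(1+2\varsigma))$, which is strictly below $\sigma\varsigma$. By Proposition \ref{divfree}, the bound $\sigma\varsigma$ is optimal for $d\ge2$ even among stationary divergence-free fields. In particular, $\sigma=1/3$ is the threshold for the full $H^{1/3}$ regularity of Kolmogorov's equation.

\subsection{Kinetic formulations}
\begin{corollary}
Let $d=1$ and $\sigma\in(0,1)$. Let $a$ be as in Theorem \ref{main} with $y=x$ and $p_1=2$. Suppose that $f\in L^\infty_{t,x}BV_v$ has compact support and that $\partial_tf+\partial_x(af)=\partial_v\mu_1+\mu_0$ for finite measures $\mu_0,\mu_1$. Then $\int f\dif v\in H^s_{t,x}$ for all $s<\min\{\sigma,1/3\}$.
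\end{corollary}
\begin{proof}
For $\alpha>0$ and $\beta>1$, the source has the form \eqref{KE} with $g\in L^p$ for $p$ close to $1$. Use (S1) with $q=p$, $l=0$, $r=1$ and $k=k_1<1/2$. As $(\alpha,\beta,k)\to(0,1,1/2)$, we have $s_1\to1/3$ and $s_2\to\sigma$.
\end{proof}
This extends the linear estimate behind \cite[Theorem 2.1]{Z} to general monotone fields with no time regularity.

\section{Commutator estimates}\label{CE}
We prove \eqref{est} for $s>0$; note that $s\le s_1<1$. If $s<\sigma$, we may lower $k_1$ so that $k_1+\br<1$ and still $s\le s_2$. So we are either in the \emph{main case} $k_1+\br<1$, or in the \emph{endpoint case} $s=\sigma$. In the latter, $[a]$ stands for $[a]'$. Put
\[
\gamma:=\frac{s}{k+\br},\qquad\Lambda:=N^\gamma,\qquad Q:=\chi(\eta/\Lambda),\qquad \mathcal E:=\|f\|_k^2+[a]^2\|f\|^2_{L^{p_2}_{t,x}H^{k_1}_v}.
\]
The hypotheses on $s$ say that
\begin{equation}\label{gamma}
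\gamma(1+\beta+2k-l)\le1-\alpha,\qquad\text{and}\qquad\gamma(1+k-k_1)\le\sigma\ \text{ in the main case}.
\end{equation}

Let $\theta\in C_c^\infty(B_{3R})$ equal $1$ on $B_{2R}$. Set $A=\theta(v)a$ if $y=x$, and $A=\theta(v)(1,a)$ if $y=(t,x)$. Then
\begin{equation}\label{A}
A=\int e^{i\vartheta\cdot v}A_\vartheta(t,x)\dif\vartheta,\qquad\|A_\vartheta\|_{L^\infty}\lesssim\jb\vartheta^{-K},\qquad[A_\vartheta]\lesssim\jb\vartheta^{-K}[a],
\end{equation}
and likewise for $[\cdot]'$. For a multiplier $m(\eta)$ we have
\begin{equation}\label{shift}
[m,e^{i\vartheta\cdot v}]=e^{i\vartheta\cdot v}\big(m(\eta+\vartheta)-m(\eta)\big).
\end{equation}
If $\chi((\eta+\vartheta)/\Lambda)\ne\chi(\eta/\Lambda)$, then $\Lambda\lesssim\jb\eta\jb\vartheta$. The difference of these two values is therefore $O(\Lambda^{-1-k}\jb\vartheta^{1+k}\jb\eta^k)$, and so
\begin{equation}\label{Qcomm}
\|[Q,A]\Phi\|\lesssim\Lambda^{-1-k}\|\Phi\|_k.
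\end{equation}
The same bound holds with any function in $C_c^\infty(\R^d_v)$ in place of $A$.

\subsection{Rough fluxes}
Let $\mathcal H$ be a Hilbert space, $\psi\in C_c^\infty(\R^n\setminus\{0\})$, and $\psi_N=\psi(\zeta/N)$. Interpolation between the exponents $2$ and $\infty$ gives
\begin{equation}\label{LP}
\big\|\big(\|\psi_N\Phi\|_{L^{p_2}_{t,x}\mathcal H}\big)_N\big\|_{\ell^{p_2}}\lesssim\|\Phi\|_{L^{p_2}_{t,x}\mathcal H}.
\end{equation}

\begin{lemma}\label{flux}
Let $u=u(t,x)$ be bounded. There are numbers $b_N$ with $\|b\|_{\ell^{p_1}}\lesssim[u]$ such that, for all $\Phi$,
\begin{equation}\label{flux1}
\|[\psi_N,u]\Phi\|_{L^2_{t,x}\mathcal H}\le b_NN^{-\sigma}\|\Phi\|_{L^{p_2}_{t,x}\mathcal H}.
\end{equation}
If $\sigma<1$, then moreover
\begin{equation}\label{flux2}
\sum_NN^{2\sigma}\|[\psi_N,u]\Phi\|^2_{L^2_{t,x}\mathcal H}\lesssim([u]')^2\|\Phi\|^2_{L^{p_2}_{t,x}\mathcal H}.
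\end{equation}
\end{lemma}
\begin{proof}
Let $N^n\kappa(N\cdot)$ be the kernel of $\psi_N$. By H\"older's inequality, \eqref{flux1} holds with
\[
b_N=N^{n+\sigma}\int|\kappa(Nh)|\,\|\delta_hu\|_{L^{p_1}}\dif h.
\]
The function $|Nh|^{n+\sigma}|\kappa(Nh)|$ has a bounded sum in $N$ and a bounded integral against $|h|^{-n}\mathrm{d}h$. Schur's test thus bounds $\|b\|_{\ell^{p_1}}$. Since $\int\kappa=0$, we also have $\|\psi_Nu\|_{L^{p_1}}\le b_NN^{-\sigma}$.

For \eqref{flux2}, take a small dyadic $c>0$ and use the Littlewood--Paley decomposition $\Phi=\Phi_{\le cN}+\sum_{N'>cN}\Phi_{N'}$ in $y$. Write $u_{\sim N}$ for a smooth projection of $u$ to a wide annulus $|\zeta|\approx N$.

For $N'\le N/c$ we apply \eqref{flux1} to $\Phi_{N'}$. For $N'>N/c$ we have $[\psi_N,u]\Phi_{N'}=\psi_N(u_{\sim N'}\Phi_{N'})$. After multiplication by $N^\sigma$, its norm is at most $(N/N')^\sigma b'_{N'}\|\Phi_{N'}\|_{L^{p_2}\mathcal H}$, where $\|b'\|_{\ell^{p_1}}\lesssim[u]$. Both contributions are bounded in $\ell^2$ by the inequalities of Young and H\"older and by \eqref{LP}.

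Finally, $[\psi_N,u]\Phi_{\le cN}=\psi_N(u_{\sim N}\Phi_{\le cN})$, and $N^\sigma u_{\sim N}=\psi'_ND_y^\sigma u$ for some $\psi'\in C_c^\infty(\R^n\setminus\{0\})$. It remains to bound
\[
\sum_N\int|\psi'_ND_y^\sigma u|^2\,\|\Phi_{\le cN}\|_{\mathcal H}^2.
\]
If $p_1<\infty$, use the square function estimate in $L^{p_1}$ and the maximal inequality in $L^{p_2}$. If $p_1=\infty$, the functions $|\psi'_ND_y^\sigma u|^2$ define a Carleson measure of norm $\lesssim([u]')^2$, and Carleson's embedding applies; see \cite[Chapters II and IV]{Stein}. When $y=x$, these last two steps are performed at fixed $t$.
\end{proof}

Suppose that $\mathcal H$ has the norm $\|W(\eta)\,\cdot\,\|_{L^2_v}$, where $W(\eta+\vartheta)\le C\jb\vartheta^CW(\eta)$. Then multiplication by $e^{i\vartheta\cdot v}$ has norm at most $C\jb\vartheta^C$ on $\mathcal H$. By \eqref{A}, Lemma \ref{flux} then holds with $A$ and $[a]$ in place of $u$ and $[u]$.

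\subsection{A positive commutator}
Fix $\zeta_0\in\R^n$ with $1\le|\zeta_0|\le2$. There is $c>0$, independent of $\zeta_0$, such that one of the following holds on $\R^{1+d}\times B_{2R}$:
\begin{enumerate}
\item[(H)] $\zeta_0\cdot\partial_{v_1}A\ge c$, after a rotation of the variable $v$;
\item[(E)] $y=(t,x)$ and $\pm\zeta_0\cdot A\ge c$, for a fixed sign.
\end{enumerate}
Indeed, (E) holds if the spatial part of $\zeta_0$ is small, and otherwise (H) follows from \eqref{trans}. Rotations of $v$ preserve all the norms in \eqref{est}.

Let $L_0\ge1$ be a constant to be fixed. The \emph{admissible weights} are
\[
\begin{aligned}
w&=\jb{\eta_1/L}^{-r},&&L=L_0,&&\text{if }r<1/2,\\
w&=L^{-1/2}\jb{\eta_1/L}^{-1},&&L\ge L_0,&&\text{if }r>1/2.
\end{aligned}
\]
They satisfy $w\le1$, $|w'|\le w/L$ and $w(\eta_1+\vartheta_1)\le2\jb{\vartheta_1}w(\eta_1)$. Hence
\begin{equation}\label{slow}
|w(\eta_1+\vartheta_1)/w(\eta_1)-1|\le2L^{-1}\jb{\vartheta_1}^2.
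\end{equation}
Set $M=\int_0^{\eta_1}w^2$ in case (H), and $M=\pm iw^2$ in case (E). Let $\|\Phi\|_*$ be the supremum of $\|w\Phi\|$ over admissible weights. With constants that depend on $L_0$ but not on $L$, we have
\begin{equation}\label{M}
|M|+|\eta_1M'|\lesssim\jb{\eta_1}^{1-2\br},\qquad\|A\Phi\|_*\lesssim\|\Phi\|_*\le\|\Phi\|.
\end{equation}

\begin{lemma}\label{dual}
We have $\|\Phi\|_{-r}\lesssim\|\Phi\|_*$. If $\Phi$ has spectrum in $\{|\eta|\le2\Lambda\}$, then
\[
|(H,M\Phi)|\lesssim\Lambda^{1-\br-\mu}\|\mathbf 1_{|\eta|\le2\Lambda}H\|_\mu\|\Phi\|_*\quad\text{for }0\le\mu<1-\br.
\]
In the endpoint case, $|(H,M\Phi)|\lesssim\|H\|_{k_1}\|\Phi\|_*$.
\end{lemma}
\begin{proof}
If $r<1/2$, use $\jb\eta^{-r}\lesssim w$ and $|M|\lesssim\jb\eta^{1-r}w$. If $r>1/2$, then $M$ is bounded. Let $\Phi_j$ and $H_j$ be the parts of $\Phi$ and $H$ with $2^j\le\jb{\eta_1}<2^{j+1}$. The choice $L=2^jL_0$ gives $\|\Phi_j\|\lesssim2^{j/2}\|\Phi\|_*$, while $\|H_j\|\le2^{-j\mu}\|H\|_\mu$ for all $\mu\ge0$. Summing the geometric series proves all three claims.
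\end{proof}

Let $\varepsilon\in(0,1/4)$. Take real functions $\psi\in C_c^\infty(B_\varepsilon(\zeta_0))$ and $\tilde\psi\in C_c^\infty(B_{2\varepsilon}(\zeta_0))$ with $\tilde\psi=1$ on $B_\varepsilon(\zeta_0)$. Define
\[
P=\psi(\zeta/N),\qquad T=i\zeta\,\tilde\psi(\zeta/N),\qquad F=Pf,\qquad G=QF.
\]
The components of $T$ are skew-adjoint, and $TP=\nabla_yP$. We write $[T,A]=\sum_j[T_j,A_j]$. Let $\lambda=1/2$ in case (H), and $\lambda=0$ in case (E).

\begin{lemma}\label{positive}
There are $\varepsilon,L_0,c_1>0$, independent of $\zeta_0$ and $N$, such that for every admissible weight,
\[
c_1N\|wG\|^2\le\Re\big(A\cdot TG+\lambda[T,A]G,\,MG\big)+CN\Lambda^{-2-2k}\|F\|_k^2.
\]
\end{lemma}
\begin{proof}
In this proof the implicit constants do not depend on $\varepsilon$ or $L_0$. In case (H), the operators $M$ and $[T,A]$ are self-adjoint, and $M$ commutes with $T$. Therefore
\[
\Re\big(A\cdot TG+\tfrac12[T,A]G,\,MG\big)=\tfrac12\Re\big([M,A]\cdot TG,\,G\big).
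\]
By \eqref{slow},
\[
M(\eta_1+\vartheta_1)-M(\eta_1)=w(\eta_1+\vartheta_1)\,w(\eta_1)\big(\vartheta_1+O(L^{-1}\jb{\vartheta_1}^5)\big).
\]
By \eqref{A} and \eqref{shift}, it follows that $[M,A]=w(-i\partial_{v_1}A+E)w$, where $E$ has norm $O(L^{-1})$ on $L^2$. Also $\|(T-iN\zeta_0)wG\|\le\varepsilon N\|wG\|$. Thus
\[
\big([M,A]\cdot TG,G\big)=N\big(\zeta_0\cdot\partial_{v_1}A\,wG,\,wG\big)+O\big((\varepsilon+L^{-1})N\|wG\|^2\big).
\]
In case (E), \eqref{slow} gives $\|[w,A]\Phi\|\lesssim L^{-1}\|w\Phi\|$. So $(A\cdot TG,MG)$ equals $\pm N(\zeta_0\cdot A\,wG,wG)$, up to the same error.

In both cases the main term is at least $cN\|wG\|^2-CN\|(1-\theta_1)wG\|^2$, where $\theta_1\in C_c^\infty(B_{2R})$ equals $1$ on $B_R$. Since $F=\theta_1F$,
\[
(1-\theta_1)wG=w[Q,\theta_1]F+[w,\theta_1]G.
\]
By \eqref{Qcomm} and \eqref{slow}, this has norm $\lesssim\Lambda^{-1-k}\|F\|_k+L^{-1}\|wG\|$. Now take $\varepsilon$ small and $L_0$ large.
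\end{proof}

\subsection{Transfer of regularity}
Set $Z:=QP\nabla_y\cdot(Af)$. Then $Z\in L^2$, and
\begin{equation}\label{Z}
Z=A\cdot TG+Q[PT,A]f+[Q,A]\cdot TF.
\end{equation}
Hence $A\cdot TG+\lambda[T,A]G=Z+H$, where
\[
H:=\lambda[T,A]G-Q[PT,A]f-[Q,A]\cdot TF.
\]

\medskip\noindent\emph{Step 1. The errors.} We claim that there are $e_N\ge\Lambda^{-k-\br}\|F\|_k$, independent of $w$, such that
\begin{equation}\label{err}
|(H,MG)|\lesssim Ne_N\|G\|_*,\qquad\|Z-A\cdot TG\|\lesssim Ne_N,\qquad\sum_NN^{2s}e_N^2\lesssim\mathcal E.
\end{equation}
By \eqref{Qcomm} and Lemma \ref{dual} with $\mu=0$, the term $[Q,A]\cdot TF$ contributes $\Lambda^{-k-\br}\|F\|_k=N^{-s}\|Pf\|_k$ to $e_N$, which is acceptable. For the other two terms, note that $T/N$ and $PT/N$ are multipliers of the type in Lemma \ref{flux}.

In the main case, fix $\mu\in(k_1,1-\br)$ and put
\[
W_N(\eta):=\jb\eta^{k_1}\min\{\jb\eta/\Lambda,\ \Lambda/\jb\eta\}^{\mu-k_1}.
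\]
These weights satisfy the condition stated after Lemma \ref{flux}, uniformly in $N$. On $\{|\eta|\le2\Lambda\}$ we have $1\le\Lambda^{1-\br-\mu}\jb\eta^\mu\lesssim\Lambda^{1-\br-k_1}W_N$. By Lemma \ref{dual} and \eqref{flux1}, the two terms contribute
\[
b_NN^{-\sigma}\Lambda^{1-\br-k_1}\|W_Nf\|_{L^{p_2}_{t,x}L^2_v}\le N^{-s}b_N\|W_Nf\|_{L^{p_2}_{t,x}L^2_v},
\]
where we used \eqref{gamma}. Since $\sum_NW_N^2\lesssim\jb\eta^{2k_1}$ and $p_2\ge2$, the sequence $\|W_Nf\|_{L^{p_2}L^2}$ has $\ell^{p_2}$ norm $\lesssim\|f\|_{L^{p_2}H^{k_1}}$. H\"older's inequality in $N$ gives \eqref{err}.

In the endpoint case, the two terms contribute
\[
N^{-1}\|[PT,A]f\|_{k_1}+b_NN^{-\sigma}\|Pf\|_{L^{p_2}_{t,x}H^{k_1}_v},
\]
and \eqref{err} follows from \eqref{flux2} and \eqref{LP}.

For each $N$, choose an admissible weight with $\|wG\|\ge\frac12\|G\|_*$, and let $M=M_N$ be the associated multiplier. Lemma \ref{positive} and \eqref{err} give, for some $c_2>0$ and every $N_1$,
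\begin{equation}\label{sum}
c_2\sum_{N\le N_1}N^{2s}\|G\|_*^2\le\sum_{N\le N_1}N^{2s-1}\Re(Z,MG)+C\mathcal E.
\end{equation}

\medskip\noindent\emph{Step 2. The source when $y=(t,x)$.} Here $Z=QPS$. Under (S2), Lemma \ref{dual} and \eqref{gamma} give
\begin{equation}\label{S2}
|(QPS,MG)|\lesssim N^\alpha\Lambda^{1-\br+\beta}\|Pg\|\,\|G\|_*\le N^{1-s}\|Pg\|\,\|G\|_*.
\end{equation}
Under (S1), we have $\sum_{N\le N_1}N^{2s-1}(QPS,MG)=(g,m\jb{D_v}^lf)$, where
\begin{equation}\label{S1}
m=\sum_{N\le N_1}N^{2s-1}\jb{(\tau,\xi)}^\alpha\psi(\zeta/N)^2\chi(\eta/\Lambda)^2\jb\eta^{\beta-l}M_N(\eta_1).
\end{equation}
The terms of this sum have boundedly overlapping supports. By \eqref{M}, \eqref{gamma} and $1-2\br+\beta-l\ge0$, each term satisfies Lizorkin's condition with
\[
B\lesssim N^{2s-1+\alpha}\Lambda^{1-2\br+\beta-l}=N^{\gamma(1+\beta+2k-l)-(1-\alpha)}\le1.
\]
So the pairing is $O(\mathcal G)$. In both settings, \eqref{sum} yields
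\begin{equation}\label{G}
\sum_NN^{2s}\|G\|_*^2\lesssim\mathcal E+\mathcal G.
\end{equation}

\medskip\noindent\emph{Step 3. The source when $y=x$.} Now $\partial_tG+Z=QPS$. Only case (H) occurs, so $M$ is self-adjoint. For $J\ge N_1$, set $\Pi_J=\chi(\tau/J)$ and $\Gamma=(\Pi_J-\Pi_N)/(i\tau)$. The equation shows that $\Sigma:=\Pi_{2J}QPS$ lies in $L^2$, and that
\[
\Re(\Pi_JZ,MG)=\Re(\Sigma,M\Pi_JG),\qquad(\Pi_J-\Pi_N)G=\Gamma(\Sigma-Z).
\]
Since $M\Gamma$ is skew-adjoint, $\Re(\Sigma,M\Gamma\Sigma)=0$. Consequently,
\begin{equation}\label{cancel}
\Re(\Pi_JZ,MG)=\Re(\Pi_NQPS,MG)+\Re(\Gamma QPS,MZ).
\end{equation}
The first term on the right involves only $|\tau|\le2N$ and is handled as in Step 2. The second involves only $|\tau|\ge N\approx|\xi|$, where $\jb{(\tau,\xi)}^\alpha/|\tau|\lesssim N^{\alpha-1}$ because $\alpha\le1$.

Under (S1), its weighted sum over $N$ is a pairing of $g$ with $\jb{D_v}^l(Af)$. The multiplier is \eqref{S1} with an extra factor $\pm(\Pi_J-\Pi_N)\xi/\tau$ in each term, and it obeys the same bounds, uniformly in $J$. Multiplication by $A(t,x,\cdot)$ is uniformly bounded on the space $\jb{D_v}^{-l}L^{q_\star}_v$. So this sum is $O(\mathcal G)$.

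Under (S2), \eqref{M} and \eqref{err} give $\|Z\|_*\lesssim N(\|G\|_*+e_N)$. As in \eqref{S2}, the second term is then $\lesssim N^{1-s}\|Pg\|(\|G\|_*+e_N)$.

Letting $J\to\infty$ on the left of \eqref{cancel}, we obtain \eqref{G} again.

\medskip\noindent\emph{Step 4. Regularity in $y$.} We have $\|(1-Q)F\|_{-r}\lesssim N^{-s}\|F\|_k$ and $\|G\|_{-r}\lesssim\|G\|_*$. Choose finitely many functions $\psi$ whose squares sum to at least $1$ on $\{1\le|\zeta|\le2\}$. Then \eqref{G} gives
\begin{equation}\label{yreg}
\|\jb{D_y}^sf\|_{-r}^2\lesssim\mathcal E+\mathcal G.
\end{equation}
This is \eqref{est} if $y=(t,x)$.

\medskip\noindent\emph{Step 5. Regularity in time when $y=x$.} Let $(\psi_N)$ be a Littlewood--Paley family in $x$, and write $\psi_N(Af)=A\psi_Nf+[\psi_N,A]f$. Use \eqref{yreg} for the first term. For the second, use \eqref{flux1} if $s<\sigma$ and \eqref{flux2} if $s=\sigma$. This gives
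\begin{equation}\label{Af}
\|\jb{D_x}^s(Af)\|_{-r}^2\lesssim\mathcal E+\mathcal G.
\end{equation}
It remains to treat the frequencies $|\tau|\ge\max\{1,|\xi|\}$. Let $P'=\psi^0(\tau/N)\chi(\xi/2N)$, where $\psi^0\in C_c^\infty(\R\setminus\{0\})$ is real and equals $1$ for $1\le|\tau|\le2$. As before, $\|(1-Q)P'f\|_{-r}\lesssim N^{-s}\|P'f\|_k$. The function $G'=QP'f$ satisfies
\[
G'=(i\tau)^{-1}QP'S-(i\tau)^{-1}QP'\nabla_x\cdot(Af).
\]
Pair this identity with $N^{2s}\jb\eta^{-2r}G'$ and sum over $N\le N_1$.

Under (S1), the source gives $O(\mathcal G)$, by \eqref{S1} with $P'$ in place of $P$ and $\jb\eta^{-2r}N/(i\tau)$ in place of $M_N$, up to sign. Under (S2), it gives at most $C\sum N^s\|P'g\|\,\|G'\|_{-r}$, by \eqref{gamma}. The last term is controlled by \eqref{Af} and the Cauchy--Schwarz inequality. Indeed, $N^{s-1}|\xi|\lesssim\jb\xi^s$ on the support of $P'$, and these supports have bounded overlap.

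Hence $\sum_NN^{2s}\|G'\|_{-r}^2\lesssim\mathcal E+\mathcal G$, which completes the proof of \eqref{est}.\qed

\medskip
The implication (ii)$\Rightarrow$(i) in Theorem \ref{model} is the case $y=x$, $p_1=\infty$, $k_1=k$ of \eqref{est} under (S2).

\section{Nondegenerate fields}\label{ND}
We prove the estimate in Theorem \ref{nd}. Write $z=(t,x)$ and $A=(1,a)$, and set
\[
\delta=N^{-2s/\nu},\qquad\ell=N^{-1/(1+\sigma)}.
\]
Let $P$ be a Littlewood--Paley projection to $N/2\le|\zeta|\le2N$, and let $F=Pf$. Take a real Schwartz function $\theta$ with $\|\theta\|_{L^2}=1$ and spectrum in $B_{1/4}$. For $z_0\in\R^{1+d}$, put $\theta_0(z)=\ell^{-(1+d)/2}\theta((z-z_0)/\ell)$ and $A_0(v)=A(z_0,v)$. Then $\int\theta_0(z)^2\dif z_0=1$, the function $\theta_0F$ has spectrum in $|\zeta|\approx N$, and
\begin{gather*}
A_0\cdot\nabla_z(\theta_0F)=\theta_0PS+H,\\
H=(A_0\cdot\nabla_z\theta_0)F+\theta_0(A_0-A)\cdot\nabla_zF-\theta_0[P\nabla_z,A]f.
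\end{gather*}
We have $\ell^{-1}=N\ell^\sigma\le N\delta$. Using the kernel of $P\nabla_z$ as in \eqref{flux1}, we get
\begin{equation}\label{frozen}
\int\|H\|^2\dif z_0\lesssim(N\delta)^2\|F\|^2+N^{2-2\sigma}\|f\|^2.
\end{equation}

Fix $|\zeta|\approx N$ and let $b(v)=A_0(v)\cdot\zeta/(N\delta)$. By \eqref{nondeg}, $|\{v\in B_R:|b|\le\varrho\}|\lesssim(\varrho\delta)^\nu$ for all $\varrho>0$. (If $|\xi|\ll N$, use instead $|b|\gtrsim\delta^{-1}$.) Hence $\int_{B_R}\jb b^{-2}\dif v\lesssim\delta^\nu$.

Write $1=\chi(b)+b\chi_1(b)$. The function $\chi_1$ and all its derivatives are $O(\jb b^{-1})$, and each derivative in $v$ costs at most a factor $C\delta^{-1}$. By interpolation between integer orders,
\[
\|\phi\chi(b)\|_{L^2_v}^2+\|\phi\chi_1(b)\|_{L^2_v}^2+\delta^{2\beta}\|\phi\chi_1(b)\|^2_{H^\beta_v}\lesssim\delta^\nu.
\]
Insert this splitting into the average of the Fourier transform of $\theta_0F$, and use the frozen equation on the second part. By Plancherel's theorem,
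\[
\|\theta_0P\rho_\phi\|_{L^2_z}^2\lesssim\delta^\nu\Big(\|\theta_0F\|^2+(N\delta)^{-2}\big(\|H\|^2+\delta^{-2\beta}\|\theta_0PS\|_{-\beta}^2\big)\Big).
\]
Integrate in $z_0$, and use \eqref{frozen} and $N^{\alpha-1}\le\delta^{1+\beta}$. This gives
\[
N^{2s}\|P\rho_\phi\|_{L^2_z}^2\lesssim\|Pf\|^2+\|Pg\|^2+N^{-2\sigma}\delta^{-2}\|f\|^2.
\]
Since $2s/\nu<\sigma$, the right side is summable in $N$.\qed

\section{Optimality}\label{opt}
Write $v=(v_1,v')$, and fix a nonzero smooth $\varphi_0(v')\ge0$ supported in $|v'|<1/2$. If $d=1$, omit this factor.

\subsection{The bound $s\le s_1$}\label{opt1}
This is the usual scaling example. Let $a=v$ and $\Lambda=N^{(1-\alpha)/(1+\beta+2k-l)}$, and fix an integer $J\ge\beta$. Choose $\varphi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$ and vanishing moments of orders $1,\dots,J$. Then $v_1\varphi(v_1)$ is the $J$th derivative of a test function. For $\Phi=\varphi(\Lambda v_1)\varphi_0(v')$, interpolation gives
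\[
\|\jb{D_v}^{-\beta}(v_1\Phi)\|_{L^q}\lesssim\Lambda^{-1-\beta-1/q},\qquad\|\jb{D_v}^l\Phi\|_{L^{q_\star}}\lesssim\Lambda^{l-1/q_\star},\qquad\|\Phi\|_{H^k}\lesssim\Lambda^{k-1/2}.
\]
Moreover $\|\Phi\|_{H^{-r}}\gtrsim\Lambda^{-1/2-\br}$. To see this, test against $\Phi$ if $r<1/2$, and against $\chi$ if $r>1/2$.

Take $f=\theta(\epsilon t,\epsilon x)e^{iNx_1}\Phi(v)$, where $\theta\ne0$ is a Schwartz function with compact spectrum, and define $g$ by \eqref{KE}. Multiply \eqref{est} by $\epsilon^{1+d}$ and let $\epsilon\to0$. The terms with derivatives of $\theta$ disappear. Under either (S1) or (S2), we obtain $N^{2s}\Lambda^{-1-2\br}\lesssim\Lambda^{2k-1}$. Hence $s\le s_1$.

\subsection{The bound $s\le s_2$}\label{opt2}
We may assume $s<1$. Fix a nonzero $0\le\varphi\in C_c^\infty(1,2)$. For $0<\delta\le1/4$ and $U\ge0$, let
\[
f_\delta(U,v)=\frac{\delta}{v_1+U}\,\varphi(v_1/\delta)\,\varphi_0(v').
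\]
For every bounded $U(x_1)\ge0$, the function $f_\delta(U(x_1),v)$ solves \eqref{KE} with $a=v+U(x_1)e_1$ and $g=0$. Also $\|f_\delta(U,\cdot)\|_{H^\mu}\lesssim\delta^{1/2-\mu}$ for $\mu\ge0$, uniformly in $U$.

Let $\phi_\delta=\varphi(v_1/\delta)\varphi_0(v')$ if $r<1/2$, and $\phi_\delta=\chi$ if $r>1/2$. Then $\|\phi_\delta\|_{H^r}\lesssim\delta^{1/2-\br}$. The integral $\int f_{\delta'}\phi_\delta\dif v$ is nonincreasing in $U$ for every $\delta'$. For $\delta'=\delta$, its derivative is at most $-c<0$ on $[0,2\delta]$. Consequently, if $\tilde f$ is the sum of $f_\delta$ and any convergent nonnegative combination of the $f_{\delta'}$, then
\begin{equation}\label{lower}
\|\tilde f(U,\cdot)-\tilde f(U',\cdot)\|_{H^{-r}}\gtrsim\delta^{\br-1/2}|U-U'|\quad\text{for }U,U'\in[0,2\delta].
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $U=\delta(1+\sin Nx_1)$, and set
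\[
f=\theta(\epsilon t,\epsilon x)f_\delta(U,v),\qquad u=\theta_1(\epsilon t,\epsilon x)\,Ue_1.
\]
Here $\theta,\theta_1$ are test functions, $0\le\theta_1\le1$, and $\theta_1=1$ on the support of $\theta$. Then $[u]\lesssim\epsilon^{-(1+d)/p_1}\delta N^\sigma$. The source contains a factor $\epsilon$, so $\epsilon^{1+d}\mathcal G\to0$ as $\epsilon\to0$. Bound the left side of \eqref{est} from below by an increment of length $\pi/N$ in $x_1$, and use \eqref{lower}. Letting $\epsilon\to0$, we find
\[
N^s\delta^{1/2+\br}\lesssim\delta^{1/2-k}+N^\sigma\delta^{3/2-k_1}.
\]
The choice $\delta=1/4$ gives $s\le\sigma$. If $k_1+\br<1$, the choice $\delta=\frac14N^{-\sigma/(1+k-k_1)}$ gives $s\le s_2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{model}]
Assume (i). For $u=0$, the closed graph theorem gives \eqref{est} under (S2), so $s\le s_1$ by \S\ref{opt1}.

A cutoff in $(t,x)$ turns a solution in $L^\infty_{t,x}H^k_v$ with $g=0$ into one to which (i) applies. Choose $U\in C^\sigma\setminus H^\sigma_{\rm loc}$ with values in $[0,1/2]$. By \eqref{lower}, $f_{1/4}(U(x_1),v)$ is not locally in $H^\sigma_xH^{-r}_v$. Hence $s<\sigma$.

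Finally, for all large $j$, let
\[
I_j=[2^{-j},2^{1-j}],\qquad n_j=2^{j^2},\qquad\delta_j=n_j^{-\sigma}.
\]
Set $U=\delta_j\sin^2(\pi n_jx_1)$ on $I_j$, and $U=0$ elsewhere. Then $U\in C^\sigma$, and
\[
f=\sum_jj^{-2}\delta_j^{k-1/2}f_{\delta_j}(U(x_1),v)
\]
is a solution in $L^\infty_{t,x}H^k_v$ with $g=0$. By \eqref{lower}, its increment of length $1/(2n_j)$ in $x_1$ has norm $\gtrsim j^{-2}2^{-j/2}\delta_j^{k+\br}$ in $L^2(I_j;H^{-r}_v)$. By (i), this norm is $O(n_j^{-s})$. So $s\le\sigma(k+\br)$.
\end{proof}

\subsection{Divergence-free fields}
\begin{proposition}\label{divfree}
Let $d\ge2$, $\sigma\in(0,1)$ and $0<k\le1$. There are a bounded divergence-free field $u\in C^\sigma(\R^d)$ and a function $f\in L^\infty_xH^k_v$ such that $\nabla_x\cdot((v+u)f)=0$ and $f\notin H^s_{x,\rm loc}L^2_v$ for every $s>\sigma k$.
\end{proposition}
\begin{proof}
It suffices to treat $d=2$, since we can multiply $f$ by a cutoff in the remaining velocities. Let $\mathsf J$ be the rotation by $\pi/2$. Take a divergence-free $V\in C_c^\infty((-\frac12,\frac12)^2)$ with $V(z)=\mathsf Jz$ on $B_{1/4}$, and a nonzero radial $\Theta\in C_c^\infty(B_{1/16})$. With $I_j,n_j,\delta_j$ as above, tile $I_j\times\R$ by squares of side $1/n_j$. On the square with center $x_0$, put $z=n_j(x-x_0)$, $\bar v=v/\delta_j$, and
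\[
u=\delta_jV(z),\qquad f=j^{-2}\delta_j^{k-1}\,\Theta(\bar v)\,\Theta(z-\mathsf J\bar v).
\]
Set $u=0$ and $f=0$ elsewhere. On the support of $f$ we have $v+u=\delta_j\mathsf J(z-\mathsf J\bar v)$, so the equation holds. Clearly $u\in C^\sigma$ and $f\in L^\infty_xH^k_v$.

In $I_j\times\R$, a translation by $1/(2n_j)$ in $x_2$ moves the support of $f$ off itself. The corresponding increment therefore has local $L^2$ norm $\gtrsim j^{-2}2^{-j/2}\delta_j^k$. This is not $O(n_j^{-s})$ for any $s>\sigma k$.
\end{proof}

\subsection{Nondegenerate fields}
We finish the proof of Theorem \ref{nd}. The idea is to rearrange a small set of velocities periodically in time, so that they all have the same mean speed.

Let $\Theta$ be the $4$-periodic function equal to $z$ on $[-1,1]$ and to $2-z$ on $[1,3]$. Its integral over any interval lies in $[-1,1]$. Define $B(t,z)$ on $\R\times[-3,3]$ as follows: $B(t,z)=\Theta(z+t)$ for $|z|\le1$, $B(t,\pm3)=\pm3$, and $B(t,\cdot)$ is affine on $[-3,-1]$ and on $[1,3]$. Each $B(t,\cdot)$ maps $[-3,3]$ to itself, has at most four monotone pieces, and satisfies $1\le|\partial_zB|\le2$.

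For $j\ge1$ and a large integer $J$, let
\[
N_j=2^{Jj},\qquad\ell_j=N_j^{-1/(1+\sigma)},\qquad\delta_j=\ell_j^\sigma.
\]
The intervals $[\delta_j,7\delta_j]$ are disjoint. Set
\[
b(t,z)=4\delta_j+\delta_jB\big(t/\ell_j,\ z/\delta_j-4\big)\quad\text{for }z\in[\delta_j,7\delta_j],
\]
and $b(t,z)=z$ elsewhere. Then $b$ is $C^\sigma$ in $t$ and Lipschitz in $z$, and taking preimages under $b(t,\cdot)$ multiplies measure by at most $4$. Define
\[
a=(a_1,v'),\qquad a_1(t,v_1)=b\big(t,\operatorname{sgn}(v_1)|v_1|^{1/\nu}\big).
\]
Under $v_1\mapsto\operatorname{sgn}(v_1)|v_1|^{1/\nu}$, a set of measure $m$ has a preimage of measure $\lesssim m^\nu$. So \eqref{nondeg} follows from Fubini's theorem, applied in a variable $v_i$ with $|\omega_i|\ge d^{-1/2}$.

Let $E_j=[(3\delta_j)^\nu,(5\delta_j)^\nu]$. The function
\[
f=\varphi_0(v')\sum_jj^{-1}|E_j|^{-1/2}\mathbf 1_{E_j}(v_1)\exp\Big(iN_j\Big(x_1-\int_0^ta_1(t',v_1)\dif t'\Big)\Big)
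\]
belongs to $L^\infty_{t,x}L^2_v$ and solves \eqref{KE} with $g=0$. For $v_1\in E_j$ we have
\[
\Big|N_j\int_0^t(a_1-4\delta_j)\dif t'\Big|\le N_j\delta_j\ell_j=1.
\]
Hence $\int f\dif v=\sum_jc_j(t)e^{iN_jx_1}$, where for all $t$,
\[
|c_j(t)|\gtrsim j^{-1}|E_j|^{1/2}\approx j^{-1}N_j^{-\frac{\nu\sigma}{2(1+\sigma)}}.
\]
This periodic function of $x_1$ is not in $H^s_{\rm loc}$ for any $s>\frac{\nu\sigma}{2(1+\sigma)}$.\qed

\end{document}
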